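\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Arbitrary families of spherical measures]{Noncommutative ergodic theorems for arbitrary families of spherical measures on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it MSC (2020).} Primary 46L55, 37A30; Secondary 46L52, 42B25, 43A80.}
\thanks{{\it Keywords.} Noncommutative $L_p$ space, Heisenberg group, Gelfand pair, spherical means, cone condition, maximal and individual ergodic theorems.}

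\begin{abstract}
The spherical measures of the Gelfand pair $(H^n\rtimes U(n),U(n))$ depend on a radius $r$ and a height $t$. We determine which sets of these measures satisfy the maximal and the individual ergodic theorem on noncommutative $L_p$ spaces. For $n\ge2$ and $(2n+1)/(2n-1)<p<\infty$ they are exactly the sets obeying a Nagel--Stein cone condition, and this range of $p$ is optimal for the maximal inequality. For $n=1$ both theorems fail for the full cone, for every finite $p$. For smaller $p$ we show that a family of dimension $\beta$ which satisfies the cone condition and does not concentrate on few radii has critical exponent $1+\beta/(2n-1)$. To our knowledge the classification is new also for actions on measure spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^n=\mathbb C^n\times\R$ be the Heisenberg group, and let $\sigma_{r,t}$ be the normalized surface measure on the sphere $\{(z,t):|z|=r\}$. These spheres are the orbits of $U(n)$, so every radial probability measure is an average of the $\sigma_{r,t}$. Nevo and Thangavelu \cite{NeTh} proved maximal and pointwise ergodic theorems for the family $(\sigma_{r,0})_{r>0}$ when $n\ge2$. The optimal range $p>2n/(2n-1)$ is due to Narayanan and Thangavelu \cite{NaTh} and to M\"uller and Seeger \cite{MuSe}, and the maximal inequality for $n=1$, $p>2$ was obtained recently in \cite{Circ}. Hong \cite{Hon} extended the Nevo--Thangavelu theorems to trace preserving actions on von Neumann algebras for $p>(2n-1)/(2n-2)$, and proposed Gelfand pairs as the next setting for the theory.

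From the point of view of the Gelfand pair, $t=0$ is one curve in a half-plane of spherical measures. The general problem is to decide, for an arbitrary set $E$ of pairs $(r,t)$, whether the averages $(\sigma_{r,t})_{(r,t)\in E}$ obey the ergodic theorems in $L_p$. The earlier work known to us concerns special sets. In the commutative case, tilted spheres were treated in \cite{ACPS}, and fractal sets of radii at height $0$ in \cite{RSS}, following the Euclidean work \cite{SWW}. For operator-valued averages over submanifolds see \cite{LaLi}.

In the present paper we solve this problem for $n\ge2$ and $p>(2n+1)/(2n-1)$. The answer is the cone condition that Nagel and Stein \cite{NaSt} found for boundary approach regions, and Bellow, Jones and Rosenblatt \cite{BJR} for moving averages. Those results concern averages over solid sets, whereas our measures live in codimension two. No regularity of $E$ is required, and the algebra is arbitrary. On $H^1$ the analogous statement is false, although the circular maximal theorem holds there: letting the height vary produces a set of Besicovitch--Nikodym type. Below the exponent $(2n+1)/(2n-1)$ the size of $E$ matters. We bound the critical exponent from both sides, and the two bounds coincide unless $E$ concentrates on few radii. For such concentrated sets a gap remains; see Remark \ref{rem:open}.

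The next section fixes the framework and states the results.

\section{Preliminaries, framework, and statement of results}

\subsection{Vector-valued noncommutative $L_p$-spaces}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. For a family $(y_i)$ in $L_p(\M)$ we write $\|\sup_i^+y_i\|_p$ for its norm in $L_p(\M;\ell_\infty)$; see \cite{Jun,JuXu07}. This norm is the supremum of the norms of the finite subfamilies. For self-adjoint $y_i$,
$$\|{\sup_i}^+y_i\|_p=\inf\{\|a\|_p:\ -a\le y_i\le a\ \text{ for all }i\}.$$
For finitely many positive $y_i$ and $1<p<\infty$,
\begin{equation}\label{dual}
\|{\sup_i}^+y_i\|_p=\sup\Big\{\sum_i\tau(y_ig_i):\ g_i\ge0,\ \Big\|\sum_ig_i\Big\|_{p'}\le1\Big\}.
\end{equation}
For $p\ge2$ we also use the column norm $\|(y_i)\|_{p,c}=\|\sup_i^+|y_i|^2\|_{p/2}^{1/2}$. It dominates $\|\sup_i^+y_i\|_p$ for self-adjoint families. Each of these two scales of norms is a complex interpolation scale in $p$ \cite{JuXu07,Mus,JuPa}.

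If two families of positive maps satisfy maximal inequalities in $L_p$, then so does the family of their products, with the product of the constants. Indeed, for $x\ge0$ one applies the second family to a majorant of the first.

\begin{lemma}\label{lem:mart}
Let $(\E_k)_{k\ge0}$ be the trace preserving conditional expectations of an increasing filtration, and let $1\le s<\infty$. Let $a_k,g_k$, $k\ge1$, be finitely many positive elements of $L_s$ such that
$$a_k=\E_ka_k,\qquad \E_{k-1}a_k\le\E_{k-1}g_k,\qquad\|a_k\|_s\le\|g_k\|_s.$$
Then $\|\sum_ka_k\|_s\le C_s\|\sum_kg_k\|_s$.
\end{lemma}

\begin{proof}
With independent random signs $\varepsilon_k$, the elements $\varepsilon_ka_k^{1/2}$ are self-adjoint martingale differences. Jensen's inequality and the noncommutative Burkholder inequality \cite{JuXu03} in $L_{2s}$ give
$$\Big\|\sum a_k\Big\|_s\le\Big\|\sum\varepsilon_ka_k^{1/2}\Big\|_{2s}^2\le C_s\Big\|\sum\E_{k-1}a_k\Big\|_s+C_s\Big(\sum\|a_k\|_s^s\Big)^{1/s}.$$
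Now use Junge's dual Doob inequality $\|\sum\E_{k-1}g_k\|_s\le C_s\|\sum g_k\|_s$ \cite{Jun}, and the inequality $\sum\|g_k\|_s^s\le\|\sum g_k\|_s^s$ for positive elements.
\end{proof}

\subsection{$W^*$-dynamical systems}
The group law of $H^n$ is
$$(z,t)(w,s)=\big(z+w,\ t+s+\tfrac12\im(z\cdot\bar w)\big).$$
We use the left invariant metric of the norm $(|z|^4+16t^2)^{1/4}$. We write $m_\varepsilon$ for the normalized Haar measure on the ball $B(\varepsilon)$ about the identity, $\ell_h$ for the uniform probability measure on $\{0\}\times[-h,h]$, and $\sigma_{0,t}$ for the point mass at $(0,t)$.

A $W^*$-dynamical system is a weak$^*$ continuous action $\alpha$ of $H^n$ on $(\M,\tau)$ by trace preserving automorphisms. It extends to a strongly continuous isometric action on $L_p(\M)$, $p<\infty$. We put $\alpha(\mu)=\int\alpha_g\,d\mu(g)$, so that $\alpha(\mu*\nu)=\alpha(\mu)\alpha(\nu)$. Tensor and crossed product extensions as in \cite[Corollary 2.6(i),(ii)]{Hon} are such systems.

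Let $1<p<\infty$. By strict convexity, an element of $L_p(\M)$ fixed by $\alpha(m_1)$ is fixed by the ball $B(1)$, hence by $H^n$. The mean ergodic theorem for the contraction $\alpha(m_1)$ therefore gives a projection $F$ onto the invariant elements, and
\begin{equation}\label{dense}
\{y-\alpha(m_1)y:\ y\in L_1(\M)\cap\M\}\ \text{ is dense in }\ker F.
\end{equation}

\subsection{Framework}
A net $(y_i)$ converges to $y$ bilaterally almost uniformly (b.a.u.) if for each $\varepsilon>0$ there is a projection $e$ with $\tau(1-e)<\varepsilon$ and $\|e(y_i-y)e\|_\infty\to0$. It converges almost uniformly (a.u.) if one can achieve $\|e(y_i-y)\|_\infty\to0$.

\begin{definition}
Let $E\subset(0,\infty)\times\R$ be nonempty.
\begin{enumerate}[\rm(i)]
\item $E$ is a \emph{maximal ergodic family in $L_p$} if there is a constant $C$ such that, for every $W^*$-dynamical system,
$$\big\|{\sup_{(r,t)\in E}}^{\!\!+}\,\alpha(\sigma_{r,t})x\big\|_p\le C\|x\|_p,\qquad x\in L_p(\M).$$
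\item If the radii in $E$ are unbounded, $E$ is an \emph{individual ergodic family in $L_p$} if, for every system and every $x\in L_p(\M)$, $\alpha(\sigma_{r,t})x\to F(x)$ b.a.u. as $r\to\infty$ with $(r,t)\in E$.
\item $E$ satisfies the \emph{cone condition} if there is an integer $A$ such that, for every $\rho>0$, the set $\{t:(r,t)\in E\text{ for some }r\le\rho\}$ is covered by $A$ intervals of length $\rho^2$.
\end{enumerate}
\end{definition}

The basic example for (iii) is the cone $\Gamma=\{(r,t):|t|\le r^2\}$. Sets satisfying the cone condition need not lie in any region $|t|\le Cr^2$. An example is $\{(r_k,r_{k+1}^2):k\ge1\}$, where $r_k$ increases arbitrarily fast.

\subsection{Statement of results}
Our main result is the following classification.

\begin{theorem}\label{thm:class}
Let $n\ge2$, $\frac{2n+1}{2n-1}<p<\infty$ and $E\subset(0,\infty)\times\R$.
\begin{enumerate}[\rm(i)]
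\item $E$ is a maximal ergodic family in $L_p$ if and only if it satisfies the cone condition.
\item Suppose that the radii in $E$ are unbounded. Then $E$ is an individual ergodic family in $L_p$ if and only if $E\cap\{r\ge R\}$ satisfies the cone condition for some $R$. Otherwise the convergence fails for an indicator function on a probability space.
\end{enumerate}
\end{theorem}

The restrictions on $n$ and $p$ cannot be removed.

\begin{theorem}\label{thm:cone}
Let $1\le p<\infty$. The cone $\Gamma$ is a maximal ergodic family in $L_p$ if and only if $n\ge2$ and $p>\frac{2n+1}{2n-1}$. If $n=1$, then already the segment $\{1\}\times[-1,1]$ is not a maximal ergodic family in $L_p$, and convergence along $\Gamma$ fails for an indicator function on a probability space.
\end{theorem}

To treat smaller $p$ we measure the size of $E$. Throughout, $d=2n-1$. For $j\in\Z$ put
$$E_j=\{(u,v)\in[1,2)\times\R:\ (2^ju,4^jv)\in E\}.$$
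Let $N(\,\cdot\,,\delta)$ be the least number of squares of side $\delta$ needed to cover a set. Define
\begin{align*}
\beta&=\inf\Big\{b\ge0:\ \sup_{j,\delta}\ \delta^bN(E_j,\delta)<\infty\Big\},\\
\gamma&=\inf\Big\{c\ge0:\ \sup_{j,\delta,J}\ \delta^c|J|^{-1/2}N\big(E_j\cap(J\times\R),\delta\big)<\infty\Big\},
\end{align*}
where $0<\delta\le1$ and $J$ runs over the intervals with $|J|\ge\delta^{2/3}$. Thus $\beta$ is a uniform Minkowski dimension, and $\gamma-\beta$ measures concentration near a fixed radius. Clearly $\beta\le\gamma\le\beta+\frac13$. Under the cone condition $E_j$ lies in $A$ rectangles of size $1\times4$, so $\gamma\le2$. If $\gamma<d$ we set
$$p(E)=1+\frac{\beta}{d-(\gamma-\beta)},\qquad\text{so that}\qquad 1+\frac\beta d\le p(E)\le1+\frac\gamma d<2.$$

\begin{theorem}\label{thm:dim}
Let $n\ge1$ and $E\subset(0,\infty)\times\R$.
\begin{enumerate}[\rm(i)]
\item If $E$ satisfies the cone condition and $\gamma<d$, then $E$ is a maximal ergodic family in $L_p$ for $p(E)<p\le\infty$.
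\item If $E$ is a maximal ergodic family in $L_p$ for some $1\le p<\infty$, then $E$ satisfies the cone condition and $p\ge1+\beta/d$.
\end{enumerate}
In particular, if the cone condition holds and $\gamma=\beta<d$, the critical exponent is $1+\beta/(2n-1)$.
\end{theorem}

\begin{remark}
Here are some special cases.
\begin{enumerate}[\rm(a)]
\item Let $n\ge2$ and $0<\theta\le1$. Let $E$ be the graph $t=\phi(r)$, where $|\phi(r)|\le Cr^2$ and $|\phi(r')-\phi(r)|\le Cr^{2-\theta}|r'-r|^\theta$ for $r\le r'\le2r$. Then $\gamma\le2-\theta$, so the maximal inequality holds for $p>1+(2-\theta)/(2n-1)$. This exponent is critical whenever $\beta=2-\theta$. For $\theta=1$ it equals $2n/(2n-1)$; the choice $\phi=0$ is the family of \cite{Hon}.
\item If the cone condition holds and $\beta=0$, every $p>1$ is allowed, for all $n\ge1$.
\item Let $D\subset[1,2)$ be Ahlfors regular of dimension $a\in[\frac12,1)$ and $E=\{(2^ju,0):j\in\Z,u\in D\}$. Then $\gamma=\beta=a$. On $H^1$ the critical exponent is $1+a$.
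\item A majorant of the family $(\alpha(\sigma_{r,t})x)_{(r,t)\in E}$ also dominates every average of its members. So one inequality controls all radial probability measures carried by the spheres of $E$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:open}
When $\gamma>\beta$ we do not determine the critical exponent. For $n\ge2$ and sets satisfying the cone condition, we only place it between $1+\beta/(2n-1)$ and $1+\beta/(2n-\frac43)$. The loss comes from the turning point of the Laguerre functions, which is the fold singularity of \cite{MuSe}. On $H^1$ our positive results do not cover $\gamma\ge1$.
\end{remark}

Section 3 contains the spectral estimates. Section 4 proves maximal inequalities for smoothed and for shifted averages in every $L_q$, $q>1$. Theorem \ref{thm:dim}(i) is proved in Section 5, the necessary conditions in Section 6, and the individual ergodic theorems in Section 7. Constants $C,c>0$ may depend on $n$, on $E$ and on the exponents, but never on the dynamical system.

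\section{Spherical spectral theory}

The bounded spherical functions have the form $\varphi_\zeta(r,t)=e^{i\lambda t}\psi_\zeta(r)$, where $\zeta$ runs over the Gelfand spectrum $\Sigma$. On the Laguerre part, $\zeta=(\lambda,k)$ with $\lambda\neq0$ and $k\ge0$, and
$$\psi_\zeta(r)=\frac{k!(n-1)!}{(k+n-1)!}L_k^{n-1}\big(\tfrac12|\lambda|r^2\big)e^{-|\lambda|r^2/4},\qquad|\zeta|:=\sqrt{(2k+n)|\lambda|}.$$
On the Bessel part, $\zeta=s\ge0$, $\lambda=0$, $|\zeta|:=s$, and $\psi_\zeta(r)$ is the mean of $e^{irs\re w_1}$ over the unit sphere of $\mathbb C^n$. Always $|\lambda|\le|\zeta|^2$. For each $W^*$-dynamical system there is a projection-valued measure $e$ on $\Sigma$ such that, on $L_2(\M)$,
\begin{equation}\label{spec}
\alpha(\sigma_{r,t})=\int_\Sigma\varphi_\zeta(r,t)\,de_\zeta;
\end{equation}
see \cite{NeTh} and \cite[Section 3]{Hon}.

\begin{lemma}\label{lem:sph}
We have $|\psi_\zeta|\le1$. Moreover, there are $r_\zeta\in(0,\infty]$ such that the following hold for every integer $M\ge1$, uniformly in $\zeta$ and $r>0$, with $R=r|\zeta|$.
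\begin{enumerate}[\rm(i)]
\item If $R\ge\frac12$, then $|\psi_\zeta(r)|^2\le CR^{-d}\big(R^{-2/3}+\min\{1,|1-r/r_\zeta|\}\big)^{-1/2}$.
\item $|\psi_\zeta^{(M)}(r)|\le C_M|\zeta|^M$.
\item $(|\lambda|r^2)^M|\psi_\zeta(r)|\le C_MR^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the Bessel part take $r_\zeta=\infty$. Then (i) is the decay of the Fourier transform of the sphere, and the other claims are obvious.

Let $\zeta=(\lambda,k)$. The function $\psi_\zeta(r)$ is the mean, over the multi-indices $|a|=k$, of
$$\int_{\R^n}e^{ir\sqrt{|\lambda|}\,\xi_1}\,\Phi_a(\xi)^2\,d\xi,$$
where $\Phi_a$ are the normalized Hermite functions. Hence $|\psi_\zeta|\le1$. The Hermite recurrence gives $\|\xi_1^M\Phi_a\|_2\le C_M(2k+n)^{M/2}$, and (ii) follows.

Put $\nu=4k+2n$, $y=\frac12|\lambda|r^2$ and $r_\zeta=\sqrt{2\nu/|\lambda|}$. Then $y\nu=R^2$ and $y/\nu=(r/r_\zeta)^2$. In terms of the normalized Laguerre function, $|\psi_\zeta(r)|\le CR^{1-n}|\mathcal L_k^{n-1}(y)|$. By \cite[Lemma 1.5.3]{Tha},
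$$|\mathcal L_k^{n-1}(y)|\le C\begin{cases}(y\nu)^{-1/4},&1/\nu\le y\le\nu/2,\\ \nu^{-1/4}(\nu^{1/3}+|\nu-y|)^{-1/4},&\nu/2\le y\le3\nu/2,\\ e^{-cy},&y\ge3\nu/2.\end{cases}$$
In the second range $\nu$ is comparable to $R$ and $|1-y/\nu|\ge|1-r/r_\zeta|$. In the third range $y\ge R\ge1$. This proves (i) for $R\ge1$, and for $\frac12\le R\le1$ it is trivial. For (iii), use $y^2\le\frac32R^2$ when $y\le3\nu/2$, and the exponential decay otherwise.
\end{proof}

\section{Maximal ergodic theorems I: smoothed and shifted averages}

In this section $1<q<\infty$, and it suffices to consider $x\ge0$. In the first lemma $G$ is either $H^n$ or its center $\R$. In the second case the balls are intervals and $m_\varepsilon$ means $\ell_\varepsilon$. The proof combines domination by dyadic martingales, as in \cite{Mei,HLW}, with a positivity argument for well separated scales in the spirit of \cite{Bou}.

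\begin{lemma}\label{lem:sep}
Let $\mu_j$ be finitely many probability measures on $G$, with $\mu_j$ supported in $B(R_j)$, and let $0<\varepsilon_j\le R_j$. Suppose that each interval $[s,2s]$ meets at most $L$ of the intervals $[\varepsilon_j,R_j]$. Then
$$\|{\sup_j}^+\alpha(\mu_j*m_{\varepsilon_j})x\|_q\le C_qL\|x\|_q.$$
\end{lemma}

\begin{proof}
We first treat the operators $\mathsf R(\mu)f(g)=\int f(gh)\,d\mu(h)$ on $L_q(L_\infty(G)\overline\otimes\M)$.

By \cite[Section 4]{HyKa} there are $\vartheta\in(0,1)$, $C_0\ge1$ and finitely many sequences $(\mathcal D^i_m)_{m\in\Z}$ of countable Borel partitions of $G$ with the following properties. The partition $\mathcal D^i_{m+1}$ refines $\mathcal D^i_m$. The members of $\mathcal D^i_m$ have nonempty interior and diameter at most $C_0\vartheta^m$. Every ball of radius $\vartheta^m/C_0$ lies in a member of $\mathcal D^i_m$ for some $i$. Let $\E^i_m$ be the corresponding conditional expectations.

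Let $k_j$ be the largest integer with $\vartheta^{k_j}\ge3C_0R_j$, and $k_j'$ the smallest with $C_0\vartheta^{k_j'}\le\varepsilon_j$. By hypothesis, each integer lies in at most $CL$ of the intervals $[k_j,k_j']$. So the indices split into $CL$ classes, within each of which these intervals are disjoint. It suffices to bound one class by $C_q$. Relabel it so that $k_1\le k_1'<k_2\le k_2'<\cdots$.

Let $f\ge0$. The members of $\mathcal D^i_{k_j'}$ that meet a ball of radius $\varepsilon_j$ lie in the concentric ball of radius $2\varepsilon_j$. Hence $\mathsf R(m_{\varepsilon_j})f\le C\,\mathsf R(m_{2\varepsilon_j})\E^i_{k_j'}f$ for every $i$. The measure $\mu_j*m_{2\varepsilon_j}$ is supported in $B(3R_j)$, and each ball of radius $3R_j$ lies in a member of some $\mathcal D^i_{k_j}$. Therefore
$$\mathsf R(\mu_j*m_{\varepsilon_j})f\le C\sum_iV^i_jf,\qquad V^i_jf:=\sum_{Q\in\mathcal D^i_{k_j}}1_Q\,\mathsf R(\mu_j*m_{2\varepsilon_j})\big(1_Q\E^i_{k_j'}f\big).$$
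Fix $i$ and drop it from the notation. The map $V_j$ is a positive contraction on $L_q$. It satisfies $V_j=V_j\E_{k_j'}$, and $V_j\E_{k_j}f\le\E_{k_j}f$ for $f\ge0$. Thus for $g_j\ge0$ the elements $a_j=V_j^*g_j\ge0$ satisfy
$$a_j=\E_{k_j'}a_j,\qquad\E_{k_{j-1}'}a_j\le\E_{k_{j-1}'}g_j,\qquad\|a_j\|_{q'}\le\|g_j\|_{q'},$$
where $k_0'=k_1$. Lemma \ref{lem:mart} and \eqref{dual} give $\|\sup_j^+V_jf\|_q\le C_q\|f\|_q$.

It remains to transfer the inequality, as in \cite{HLW}. Let $\nu_j=\mu_j*m_{\varepsilon_j}$, and let $S$ be a compact set containing their supports. For a large ball $B$ put $f(g)=1_{BS}(g)\alpha_gx$. Then $\mathsf R(\nu_j)f(g)=\alpha_g\alpha(\nu_j)x$ for $g\in B$. If $a$ dominates all $\mathsf R(\nu_j)f$, then $\alpha_g^{-1}a(g)$ dominates all $\alpha(\nu_j)x$ for almost every $g\in B$. Hence
$$|B|\,\|{\sup_j}^+\alpha(\nu_j)x\|_q^q\le(C_qL)^q|BS|\,\|x\|_q^q,$$
and $|BS|/|B|\to1$ as the radius of $B$ tends to infinity.
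\end{proof}

We deduce a noncommutative form of the Nagel--Stein inequality for the center.

\begin{proposition}\label{pro:NS}
Let $h_1<\dots<h_J$ be integer powers of $2$, and let $t_1,\dots,t_J\in\R$. Suppose that for every $h>0$ the set $\{t_j:h_j\le h\}$ is covered by $A$ intervals of length $h$. Then
$$\|{\sup_j}^+\alpha(\sigma_{0,t_j}*\ell_{h_j})x\|_q\le C_{q,A}\|x\|_q.$$
\end{proposition}

\begin{proof}
After a common translation all $t_j\ge0$, so they lie in a single half-open dyadic interval. For $j\ge2$ let $I_j$ be the shortest dyadic interval of length at least $h_j$ that contains $t_j$ and some $t_i$ with $i<j$. Put
$$R_j=|I_j|,\qquad\pi(j)=\min\{i:t_i\in I_j\},\qquad o_j=t_j-t_{\pi(j)}.$$
Then $\pi(j)<j$ and $|o_j|\le R_j$. If $i=\pi(j)\ge2$, then $R_i>R_j$. Indeed, otherwise $I_i\subset I_j$, and $I_j$ would contain a point of index less than $i$.

For a power $s$ of $2$, call $j\ge2$ \emph{alive at $s$} if $h_j\le s<R_j$. In that case $j$ is the least index occurring in the dyadic interval of length $s$ around $t_j$. Different indices alive at $s$ therefore occupy different dyadic intervals of length $s$. By hypothesis there are at most $2A$ of them. This has two consequences.

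First, if $s\in[h_j,R_j]$, then $j$ is alive at $s$, or alive at $s/2$, or $h_j=s$. So each power of $2$ lies in at most $4A+1$ of the intervals $[h_j,R_j]$. By Lemma \ref{lem:sep}, the measures $\nu_j=\sigma_{0,o_j}*\ell_{h_j}$, $j\ge2$, satisfy the maximal inequality in $L_q$ with constant $C_qA$.

Second, consider the chain $j=i_1>i_2>\dots>i_k>1$ obtained by iterating $\pi$ until it reaches $1$; for $j=1$ it is empty. The indices $i_2,\dots,i_k$ are all alive at $R_j$, so $k\le2A+1$. We have $t_j=t_1+o_{i_1}+\dots+o_{i_k}$. The probability measure $\ell_{h_{i_1}}*\dots*\ell_{h_{i_k}}$ is supported in $[-kh_j,kh_j]$, and hence
$$\sigma_{0,t_j}*\ell_{h_j}\le(k+1)\,\sigma_{0,t_1}*\ell_{(k+1)h_j}*\nu_{i_1}*\dots*\nu_{i_k}.$$
For fixed $k$, the family $(\ell_{(k+1)h_j})_j$ also satisfies the maximal inequality, by Lemma \ref{lem:sep} with point masses at the origin. So the right side belongs to a product of $k+1$ maximal families of positive maps. Summing over $k\le2A+1$ completes the proof.
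\end{proof}

\section{Maximal ergodic theorems II: spherical averages}

In this section we prove Theorem \ref{thm:dim}(i). Assume the cone condition and $\gamma<d$. We smooth the spherical measures in their two parameters, at the scales $\delta=2^{-l}$, $l\ge0$.

Let $M$ be a large integer. Choose a real $\chi\in C_c^\infty(-\frac1{16},\frac1{16})$ with $\int\chi=1$ and $\int u^a\chi(u)\,du=0$ for $1\le a<M$. Put
$$K_l(u,v)=4^l\chi(2^lu)\chi(2^lv)\quad(l\ge0),\qquad K_{-1}=0,\qquad S_j(u,v)=\alpha(\sigma_{2^ju,4^jv}).$$
With convolution in the variable $(u,v)\in\R^2$, define
$$D^l_j=S_j*(K_l-K_{l-1}),\qquad T^l_j=D^l_j*(K_l+K_{l-1}).$$
Then $\sum_{l\le L}T^l_j=S_j*K_L*K_L$. Hence
\begin{equation}\label{tele}
S_j(u,v)x=\sum_{l\ge0}T^l_j(u,v)x\quad\text{in }L_p(\M),\ p<\infty.
\end{equation}
Let $A^l_j(u,v)$ be the mean of $S_j$ over the square with center $(u,v)$ and side $\delta/2$. The kernel defining $T^l_j(u,v)$ is real, supported in this square, and bounded by $C\delta^{-2}$. Therefore
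\begin{equation}\label{dom}
\pm T^l_j(u,v)x\le CA^l_j(u,v)x\quad(x\ge0),\qquad|T^l_j(u,v)x|^2\le CA^l_j(u,v)(|x|^2),
\end{equation}
the second by the operator Cauchy--Schwarz inequality. We write $T^lx$ and $A^lx$ for the families indexed by $j\in\Z$ and $(u,v)\in E_j$. The theorem rests on the following two propositions.

\begin{proposition}\label{pro:q}
For $1<q<\infty$, $b>\beta$ and $l\ge0$,
$$\|{\sup}^+A^lx\|_q\le C(l+1)^22^{bl}\|x\|_q.$$
\end{proposition}

\begin{proposition}\label{pro:2}
Let $0<\kappa<d-\gamma$, and let $M$ be sufficiently large. There are functions $w_{j,l}\ge0$ on $\Sigma$ such that, for $J\in\Z\cup\{-\infty\}$ and $x\in L_2(\M)$,
\begin{equation}\label{sq}
\big\|(T^l_j(u,v)x)_{j\ge J,\,(u,v)\in E_j}\big\|_{2,c}^2\le\int_\Sigma\sum_{j\ge J}w_{j,l}(\zeta)\,d\langle e_\zeta x,x\rangle,
\end{equation}
and
$$\sum_{j\in\Z}w_{j,l}(\zeta)\le C2^{-\kappa l}\quad(l\ge1),\qquad w_{j,0}(\zeta)\le C\min\{1,(2^j|\zeta|)^{-2/3}\}.$$
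\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dim}(i)]
We may work with finite subfamilies of $E$. Let $p(E)<p<2$. By \eqref{dom} and Proposition \ref{pro:q}, the term $T^0$ satisfies the maximal inequality in $L_p$. For $l\ge1$ we interpolate between $L_q$, $1<q<p$, and $L_2$, using \eqref{dom} and the two propositions. With $1/p=(1-\theta)/q+\theta/2$ this gives
$$\|{\sup}^+T^lx\|_p\le C(l+1)^22^{l((1-\theta)b-\theta\kappa/2)}\|x\|_p.$$
As $q\to1$, $b\to\beta$ and $\kappa\to d-\gamma$, the coefficient of $l$ tends to
$$\Big(1-\frac2{p'}\Big)\beta-\frac{d-\gamma}{p'}.$$
This is negative precisely when $p>p(E)$. Choose the parameters accordingly and sum over $l$ in \eqref{tele}. The range $2\le p\le\infty$ follows by interpolation with the trivial case $p=\infty$.
\end{proof}

The same propositions give the column inequality
\begin{equation}\label{col}
\big\|(\alpha(\sigma_{r,t})x)_{(r,t)\in E}\big\|_{p,c}\le C\|x\|_p,\qquad2<p<\infty.
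\end{equation}
For $T^0$, use the second inequality in \eqref{dom} and Proposition \ref{pro:q} with $q=p/2$. For $l\ge1$, interpolate Proposition \ref{pro:2} with the uniform bound on $\M$ to get $\|T^lx\|_{p,c}\le C2^{-\kappa l/p}\|x\|_p$.

\subsection{Proof of Proposition \ref{pro:q}}
Let $x\ge0$. Distances in $\R^2$ are taken in the maximum norm. Choose $P_j\subset E_j$ with at most $C\delta^{-b}$ points, such that every point of $E_j$ is within $\delta/4$ of $P_j$. For $(u_j,v_j)\in P_j$ let $\omega_j$ be the mean of $\sigma_{2^ju,4^jv}$ over
$$|u-u_j|\le\delta/2,\qquad|v-v_j|\le\delta/2.$$
Each $A^l_j(u,v)x$ is at most $4\alpha(\omega_j)x$ for one of these points. The union of the sets $P_j$ splits into $C\delta^{-b}$ sequences with at most one point for each $j$. It therefore suffices to prove, for a finite sequence of this kind, that
\begin{equation}\label{seq}
\|{\sup_j}^+\alpha(\omega_j)x\|_q\le C(l+1)^2\|x\|_q.
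\end{equation}

Let $\mu_j$ be the mean of $\sigma_{2^ju,4^jv}$ over $|u-u_j|\le\frac34\delta$, $|v|\le2\delta$. Put $\varepsilon_j=2^j\delta/4$, $h_j=4^j\delta$ and $t_j=4^jv_j$. We claim that
\begin{equation}\label{fact}
\omega_j\le C\,(\mu_j*m_{\varepsilon_j})*(\sigma_{0,t_j}*\ell_{h_j}).
\end{equation}
By a dilation and a central translation we may assume $j=0$ and $v_0=0$. Then $\omega_0$ and $\mu_0$ have densities comparable to $\delta^{-2}$ on their supports. Let $(z,t)$ be in the support of $\omega_0$, and $(w,s)$ in that of $m_{\varepsilon_0}*\ell_{h_0}$. Then $|z|\le\frac52$, $|w|\le\delta/4$ and $|s|\le\frac{17}{16}\delta$. Hence
$$\big||z-w|-u_0\big|\le\tfrac34\delta,\qquad\big|t-s-\tfrac12\im(z\cdot\bar w)\big|\le\big(\tfrac12+\tfrac{17}{16}+\tfrac5{16}\big)\delta\le2\delta.$$
So $(z,t)(w,s)^{-1}$ lies in the support of $\mu_0$, which proves \eqref{fact}.

The measure $\mu_j$ is supported in $B(2^{j+2})$. Lemma \ref{lem:sep} applies to the first factor in \eqref{fact} with $L=l+6$.

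For the second factor, split the indices into residue classes modulo $l+1$. If $i<j$ are in the same class, then $(2^iu_i)^2\le4^{j-l}\le h_j$. Thus, among the indices of a class with $h_j\le h$, all but the largest have radius $2^ju_j\le\sqrt h$. By the cone condition for $E$, the corresponding $t_j$ are covered by $A+1$ intervals of length $h$. Proposition \ref{pro:NS} applies to each class, so the second factor has maximal constant $C(l+1)$. This proves \eqref{seq}.\qed

\subsection{Proof of Proposition \ref{pro:2}}
Let $U'$ and $U$ be the closed neighborhoods of $E_j$ of radius $\delta/8$ and $\delta/4$. Their areas are bounded, and $\frac34\le u\le\frac94$ on $U$. By the operator Cauchy--Schwarz inequality, for all $(u,v)\in E_j$,
$$|T^l_j(u,v)x|^2\le C\delta^{-2}\int_{U'}|D^l_j(u',v')x|^2\,du'dv'.$$
Sum the right side over $j\ge J$, take the trace, and use \eqref{spec}. We obtain \eqref{sq} with
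$$w_{j,l}(\zeta)=C\delta^{-2}\int_{U'}|\varphi*(K_l-K_{l-1})|^2,\qquad\varphi(u,v)=e^{i4^j\lambda v}\psi_\zeta(2^ju).$$
Put $\Lambda=2^j|\zeta|$ and fix $c>\gamma$. We estimate $w_{j,l}$ in two ways.

\emph{High frequencies.} Let $\Lambda\ge1$, and put $u_0=2^{-j}r_\zeta$ and $\varrho(u)=\min\{1,|u-u_0|\}$. On $U$ we have $\min\{1,|1-u/u_0|\}\ge\varrho(u)/5$. Lemma \ref{lem:sph}(i) gives, on $U$,
$$|\varphi|^2\le C\Lambda^{-d}(\Lambda^{-2/3}+\varrho)^{-1/2}\le C\Lambda^{-d}(1+\delta\Lambda)^{1/3}(\delta^{2/3}+\varrho)^{-1/2}.$$
By the definition of $\gamma$, the set $U\cap\{\varrho\le s\}$ has area at most $C\delta^{2-c}s^{1/2}$ for $\delta^{2/3}\le s\le1$. Decompose $U$ according to the dyadic size of $\delta^{2/3}+\varrho$; there are $O(l+1)$ pieces. With Young's inequality we get
\begin{equation}\label{high}
w_{j,l}(\zeta)\le C\delta^{-2}\int_U|\varphi|^2\le C(l+1)\delta^{-c}\Lambda^{-d}(1+\delta\Lambda)^{1/3}.
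\end{equation}
Since $d\ge1$ and $|\varphi|\le1$, this proves the bound for $w_{j,0}$.

\emph{Low frequencies.} Let $l\ge1$. Convolution with $K_l$ multiplies the first factor of $\varphi$ by $\widehat\chi(\delta4^j\lambda)$ and smooths the second factor at scale $\delta$. By the vanishing moments of $\chi$ and Lemma \ref{lem:sph}(ii),(iii), on $U'$ we have
$$|\varphi*K_l-\varphi|\le C(\delta\Lambda)^M+C(\delta4^j|\lambda|)^M|\psi_\zeta(2^ju)|\le C(\delta\Lambda)^M.$$
The same holds for $K_{l-1}$. Hence
\begin{equation}\label{low}
w_{j,l}(\zeta)\le C\delta^{-2}(\delta\Lambda)^{2M}.
\end{equation}

Let $0<\varepsilon<1$. Use \eqref{low} for the indices $j$ with $\Lambda\le\delta^{\varepsilon-1}$, and \eqref{high} for the others. Both sums are geometric, so
$$\sum_jw_{j,l}(\zeta)\le C\delta^{2M\varepsilon-2}+C(l+1)\delta^{(1-\varepsilon)d-c}.$$
Choose $c$ and $\varepsilon$ with $(1-\varepsilon)d-c>\kappa$, and then $M$ with $2M\varepsilon-2\ge\kappa$. The right side is at most $C\delta^\kappa$.\qed

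\section{Necessary conditions}

Here $H^n$ acts on $L_\infty(H^n)$ by right translations. If $\sigma$ is the normalized measure on the unit sphere of $\mathbb C^n$, then
\begin{equation}\label{conv}
\alpha(\sigma_{r,t})f(z,s)=\int f\big(z+rw,\ s+t+\tfrac r2\im(z\cdot\bar w)\big)\,d\sigma(w).
\end{equation}
The dilations $(z,s)\mapsto(\rho z,\rho^2s)$ are automorphisms. So replacing each $(r,t)\in E$ by $(\rho r,\rho^2t)$ does not change the maximal constant.

\begin{proof}[Proof of Theorem \ref{thm:dim}(ii)]
Suppose that $(r_i,t_i)\in E$, $1\le i\le N$, satisfy $r_i\le\rho$ and $|t_i-t_k|\ge\rho^2$ for $i\ne k$. Let $Y=\{|z|\le2\rho,\ |s|\le\rho^2\}$. By \eqref{conv}, $\alpha(\sigma_{r_i,t_i})1_Y=1$ on $\{|z|\le\rho,\ |s+t_i|<\rho^2/2\}$. These sets are disjoint, so
\begin{equation}\label{conefail}
\big|\{\max_i\alpha(\sigma_{r_i,t_i})1_Y=1\}\big|\ge cN|Y|.
\end{equation}
The maximal inequality bounds $N$, and the cone condition follows.

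Next fix $j$ and $\delta\le\frac12$, and dilate so that $E_j$ is part of the family. Let $Y=\{|z|\le3\delta,\ |s|\le4\delta\}$, so that $|Y|=C\delta^{d+2}$. Suppose that $(u,v)\in E_j$, $\big||z|-u\big|\le\delta$ and $|s+v|\le\delta$. If $|w+z/|z||\le\delta$, then $|z+uw|\le3\delta$ and $|\im(z\cdot\bar w)|\le3\delta$. Hence $\alpha(\sigma_{u,v})1_Y(z,s)\ge c\delta^d$. Letting $(u,v)$ run over a maximal $3\delta$-separated subset of $E_j$, we obtain this bound on a set of measure at least $c\delta^2N(E_j,\delta)$. The maximal inequality gives
$$\delta^{dp+2}N(E_j,\delta)\le C\delta^{d+2},$$
so $\beta\le d(p-1)$.
\end{proof}

For $n\ge2$ we have $\gamma\le2<d$ and $p(E)\le(2n+1)/(2n-1)$ under the cone condition. Theorem \ref{thm:class}(i) therefore follows from Theorem \ref{thm:dim}.

On $H^1$ there is a further obstruction. The construction below is a finite version of Sawyer's universal function \cite{Saw}.

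\begin{proposition}\label{pro:nik}
Let $n=1$. For every $\varepsilon_0>0$ there are a bounded Borel set $Y\subset H^1$ with $|Y|<\varepsilon_0$ and a finite set $P\subset[-1,1]$ such that
$$\max_{t\in P}\alpha(\sigma_{1,t})1_Y(a+ib,s)\ge\tfrac14\qquad\text{whenever }|a|,|b|\le\tfrac14,\ |s|\le\tfrac12.$$
\end{proposition}

\begin{proof}
For $\xi\in\mathbb C$ with $|\xi|\le2$, let $I_\xi$ be the interval of all $a\in[-\frac14,\frac14]$ with $|\re\xi-a|\le1/\sqrt2$. On $I_\xi$ define
$$g_\xi(a)=\tfrac12\im\big(\xi\,e^{-i\arccos(\re\xi-a)}\big).$$
There is an absolute constant $L$ with $|g_\xi'|,|g_\xi''|\le L$.

Let $m$ be a large integer and $\varepsilon=1/m$. Let $c_1,\dots,c_{2m+1}$ be the multiples of $L\varepsilon$ in $[-L,L]$. Let $\mathcal G_k$ be the grid of half-open intervals of length $\varepsilon^{k+1}$. Put $\phi_0=0$. For $1\le k\le2m+1$, let $\phi_k$ be affine with slope $c_k$ on each interval of $\mathcal G_k$, and equal to $\phi_{k-1}$ at its left endpoint. Then $|\phi_k-\phi_{k-1}|\le2L\varepsilon^{k+1}$. So $\phi=\phi_{2m+1}$ satisfies $|\phi-\phi_k|\le4L\varepsilon^{k+2}$ for all $k\ge0$, and in particular $|\phi|\le\frac12$. With $\eta=\varepsilon^{2m+3}$, let
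$$Y=\{(\xi,y):\ |\xi|\le2,\ |y-\phi(a)-g_\xi(a)|\le\eta\ \text{ for some }a\in I_\xi\}.$$
This set is bounded and $\sigma$-compact.

Fix $\xi$ and an interval $I\in\mathcal G_0$ that meets $I_\xi$. For some $k\ge1$ we have $|g_\xi'+c_k|\le2L\varepsilon$ on $I\cap I_\xi$. If $I'\in\mathcal G_k$ lies in $I$, then $\phi_k+g_\xi$ oscillates by at most $2L\varepsilon|I'|$ on $I'\cap I_\xi$. So the $\eta$-neighborhood of $(\phi+g_\xi)(I'\cap I_\xi)$ has length at most $(10L+2)\varepsilon|I'|$. Summing over $I'$ and $I$ shows that each vertical fiber of $Y$ has length at most $C\varepsilon$. Thus $|Y|\le C\varepsilon$.

Let $P$ be a finite $\eta$-net of $[-1,1]$. Given $z=a+ib$ and $s$ as in the statement, choose $t\in P$ with $|s+t-\phi(a)|\le\eta$. For $\theta\in[\pi/4,3\pi/4]$ put $\xi=z+e^{i\theta}$. Then $a\in I_\xi$, $\theta=\arccos(\re\xi-a)$, and
$$\tfrac12\im(ze^{-i\theta})=\tfrac12\im(\xi e^{-i\theta})=g_\xi(a).$$
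So the integrand in \eqref{conv} equals $1$ on a quarter of the circle.
\end{proof}

\begin{proof}[Proof of the maximal assertions of Theorem \ref{thm:cone}]
The case $n=1$ follows from Proposition \ref{pro:nik}, and sufficiency for $n\ge2$ from Theorem \ref{thm:class}(i).

For $p\le(d+2)/d$ we adapt Stein's example \cite{Ste76}. Let $\|y\|$ be the Euclidean norm on $\R^{d+2}=H^n$. Put $f(y)=\|y\|^{-d}/\log(1/\|y\|)$ for $0<\|y\|<e^{-2}$, $f(0)=\infty$, and $f=0$ elsewhere. Then $f\in L_p$. If $1\le|z|\le2$ and $|s|\le1$, then $(r,t)=(|z|,-s)$ belongs to $\Gamma$. For this pair, the argument of $f$ in \eqref{conv} has norm at most $C|w+z/|z||$, so the integral diverges. Since $f$ is lower semicontinuous, Fatou's lemma shows that the supremum over a countable dense subset of $\Gamma$ is infinite at all these points $(z,s)$.
\end{proof}

\section{Individual ergodic theorems}

\begin{theorem}\label{thm:ind}
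Let $E$ satisfy the cone condition and $\gamma<d$. Let $p(E)<p<\infty$ and $x\in L_p(\M)$. Then, along $E$,
\begin{enumerate}[\rm(i)]
\item $\alpha(\sigma_{r,t})x\to F(x)$ as $r\to\infty$;
\item $\alpha(\sigma_{r,t})x\to x$ as $(r,t)\to(0,0)$.
\end{enumerate}
The convergence is b.a.u., and it is a.u. if $p>2$.
\end{theorem}

\begin{proof}
We may assume that $x$ is self-adjoint. For a family $y=(y_{r,t})$, let $[y]_p$ denote $\|\sup^+y_{r,t}\|_p$ if $p\le2$, and $\|y\|_{p,c}$ if $p>2$. It suffices to show that $[\,\cdot\,]_p$ of the tails of the differences in (i) and (ii) tends to $0$.

To see this, let first $p\le2$. Given $\varepsilon>0$, we can then choose $a_k\ge0$ with $\sum_k2^{kp}\|a_k\|_p^p<\varepsilon$ such that $\pm y_{r,t}\le a_k$ on some tail. Put $e=\bigwedge_k1_{[0,2^{-k}]}(a_k)$. Then $\tau(1-e)<\varepsilon$ and $\|ey_{r,t}e\|_\infty\le2^{-k}$ on that tail. For $p>2$ argue in the same way with $|y_{r,t}|^2\le a_k^2$.

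By Theorem \ref{thm:dim}(i) and \eqref{col}, the set of $x$ whose tails tend to $0$ is closed in $L_p(\M)$. So we only need to treat a dense set.

(i) Invariant elements cause no difficulty. By \eqref{dense} we may take $x=y-\alpha(m_1)y$ with $y\in L_1(\M)\cap\M$ self-adjoint. By Lemma \ref{lem:sph}(ii) and $|\lambda|\le|\zeta|^2$, the multiplier of $1-\alpha(m_1)$ in \eqref{spec} is at most $C\min\{1,|\zeta|\}$ in modulus. By \eqref{tele} and \eqref{sq}, the tail $r\ge2^J$ of $(\alpha(\sigma_{r,t})x)$ has norm $\|\cdot\|_{2,c}$ at most
$$C\sum_{l\ge0}\Big(\int_\Sigma\min\{1,|\zeta|\}^2\sum_{j\ge J}w_{j,l}(\zeta)\,d\langle e_\zeta y,y\rangle\Big)^{1/2}.$$
For $J\ge0$ the integrand is at most $C2^{-\kappa l}$. For $l=0$ this is because $\sum_{j\ge0}w_{j,0}\le C\log(2+1/|\zeta|)$. The integrand also tends to $0$ pointwise as $J\to\infty$. By dominated convergence the tail norm tends to $0$, which settles $p=2$. For $p<2$, interpolate with the maximal inequality in $L_q$, $p(E)<q<p$. For $p>2$, interpolate with the bound $\|x\|_\infty$.

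(ii) The elements $x=\alpha(\phi)y$ with $\phi\in C_c(H^n)$ and $y\in L_1(\M)\cap\M$ span a dense subspace. For them,
$$\|\alpha(\sigma_{r,t})x-x\|_\infty\le\|\sigma_{r,t}*\phi-\phi\|_1\|y\|_\infty\to0.$$
Interpolate this with the maximal inequality in $L_q$, $p(E)<q<p$, if $p\le2$, and with \eqref{col} in $L_q$, $2<q<p$, if $p>2$.
\end{proof}

For the converse statements we use independent copies, as in Stein's continuity principle \cite{Ste61}.

\begin{lemma}\label{lem:div}
Let $0<c_0\le1$. Suppose that for every $N$ there are a finite set $E'\subset E\cap\{r\ge N\}$ and bounded Borel sets $Y,B\subset H^n$ such that $|B|>N|Y|$ and
$$\max_{(r,t)\in E'}\alpha(\sigma_{r,t})1_Y\ge c_0\quad\text{on }B$$
for the translation action. Then there are a probability preserving action and a measurable set $W$ such that $\alpha(\sigma_{r,t})1_W$ does not converge b.a.u. to $F(1_W)$ as $r\to\infty$ along $E$.
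\end{lemma}

\begin{proof}
For $k\ge1$ take $E_k',Y_k,B_k$ corresponding to $N=2^{k+2}/c_0$. Let $\Delta_k$ be a dilate of the lattice $(\Z+i\Z)^n\times\frac12\Z$, so large that $B_k$ injects into $X_k=\Delta_k\backslash H^n$. Give $X_k$ its invariant probability measure. Let $y_k$ and $b_k$ be the measures of the images $\overline Y_k$ and $\overline B_k$ of $Y_k$ and $B_k$. Then $y_k/b_k\le2^{-k-2}c_0$, and the maximum of the averages of $1_{\overline Y_k}$ over $E_k'$ is at least $c_0$ on $\overline B_k$.

Let $X$ be the product over all $k$ of $\lceil1/b_k\rceil$ copies of $X_k$, with the diagonal action. Let $W$ be the set of points that have some coordinate in the corresponding $\overline Y_k$. Its measure is at most $\sum_k2y_k/b_k\le c_0/2$. For each $k$, the event that one of the copies of $X_k$ has its coordinate in $\overline B_k$ has probability at least $1-e^{-1}$. These events are independent, so almost surely infinitely many occur. Hence $\limsup\alpha(\sigma_{r,t})1_W\ge c_0$ almost everywhere along the countable set $\bigcup_kE_k'$. Convergence b.a.u. would imply convergence almost everywhere along this set. But $\int F(1_W)\le c_0/2$.
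\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:class} and \ref{thm:cone}]
If $n\ge2$ and some $E\cap\{r\ge R\}$ satisfies the cone condition, apply Theorem \ref{thm:ind}(i) to this set. If none does, then \eqref{conefail} holds with arbitrarily large $N$ and arbitrarily large radii, and Lemma \ref{lem:div} applies with $c_0=1$. This proves Theorem \ref{thm:class}(ii).

For $n=1$, the cone $\Gamma$ contains all dilates of the segment $\{1\}\times[-1,1]$. The dilates of the sets in Proposition \ref{pro:nik} therefore satisfy the hypothesis of Lemma \ref{lem:div} with $c_0=\frac14$. This proves the last assertion of Theorem \ref{thm:cone}.
\end{proof}

\end{document}
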